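\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bk}{{\bf k}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{The steady state diffusion equation of the FENE dumbbell model: a short proof of existence, uniqueness and two-sided bounds for arbitrary velocity gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the FENE dumbbell model, the polymer stress in a steady homogeneous flow is computed from the solution $\psi$ of a degenerate Fokker-Planck-Smoluchowski equation on a ball. Ciuperca and Palade proved that, for any velocity gradient, this solution exists, is unique, and lies between two positive multiples of the equilibrium density $M$. We give a short, self-contained proof of their theorem. A single level set estimate for $\log(\psi/M)$ yields positivity, uniqueness and both bounds, and existence follows from the Fredholm alternative. The proof covers every bounded drift and every positive extensibility parameter, and its constants are explicit.
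\end{abstract}

\begin{flushleft}
Keywords: FENE dumbbell model; Fokker-Planck-Smoluchowski equation; steady states; level set estimates; Fredholm alternative.
\end{flushleft}

\section{Introduction}\label{intr}

Kinetic theories of dilute polymer solutions obtain the stress by averaging over molecular configurations \cite{bird}. In the FENE (finitely extensible nonlinear elastic) model, a molecule is a pair of beads joined by a spring of maximal length $\tilde\delta$. The connector vector $\tilde\bx$ is stretched by the flow, agitated by Brownian forces, and pulled back by the spring force $\tilde\bx/(1-|\tilde\bx|^2/\tilde\delta^2)$.

Consider a steady flow with constant velocity gradient $\boldsymbol\theta$ and Deborah number De. Put $\bx=\tilde\bx/\tilde\delta$ and $\delta=\tilde\delta^2/2$. The configurations then fill the open unit ball $\Omega\subset\mathbb R^n$, and their density at rest is proportional to
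\[
M(\bx)=(1-|\bx|^2)^\delta .
\]
Under flow, the steady density $\psi$ of total mass $b>0$ solves
\begin{subequations}\label{pb}
\begin{align}
&-\nabla\cdot\left[M\nabla\left(\frac{\psi}{M}\right)\right]+\nabla\cdot(\bk\psi)=0\quad\text{in }\Omega,\qquad \psi|_{\partial\Omega}=0,\label{pb1}\\
&\psi\geq0,\qquad\int_\Omega\psi\ud\bx=b,\label{pb2}
\end{align}
\end{subequations}
with $\bk(\bx)=4\delta\,\mathrm{De}\,\boldsymbol\theta\bx$. As in \cite{cp}, we let $\bk$ be a general vector field. There are two difficulties: the weight $M$ vanishes on $\partial\Omega$, and the operator is not coercive when $\bk$ is large.

Du, Liu and Yu \cite{du} found steady states for symmetric or antisymmetric $\boldsymbol\theta$. Jourdain, Le Bris, Leli\`evre and Otto \cite{jllo} estimated $\nabla\log(\psi/M)$ when the symmetric part of $\boldsymbol\theta$ is small. The theorem that concerns us is due to Ciuperca and Palade \cite[Theorem 2.1]{cp}: for $n=2,3$, $\delta\geq8$ and any $\bk\in(W^{1,\infty}(\Omega))^n$, problem \eqref{pb} has a unique weak solution, which is continuous and satisfies $c_1M\leq\psi\leq c_2M$ with $0<c_1<c_2$. Their proof moves the resolvent through a scale of weighted spaces by means of barriers, establishes a strong maximum principle up to the boundary, and applies two versions of the Krein-Rutman theorem.

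Existence and uniqueness were also proved by Chupin \cite{ch1,ch2}. The paper \cite{ch2} treats bounded drifts and general confining potentials; it adapts the method of Droniou \cite{dr} with the help of weighted Hardy, Poincar\'e and Sobolev inequalities. Arnold, Carrillo and Manzini \cite{acm} proved the existence of FENE steady states and convergence to them in weighted norms. For the problem without a degenerate weight and with no-flux boundary conditions, Droniou and V\'azquez \cite{dv} showed that the kernel is spanned by an almost everywhere positive function.

The aim of this paper is a short proof of the whole theorem of \cite{cp}, including the pointwise bounds. Formally, $w=\log(\psi/M)$ satisfies
\[
\int_{\{a<w<a'\}}|\nabla w|^2M\ud\bx\leq\|\bk\|_{L^\infty}^2\int_{\{a<w<a'\}}M\ud\bx\qquad\text{for all }a<a'.
\]
We show that this inequality bounds $w$ from above. It is unchanged when $w$ is replaced by $-w$, so the lower bound needs no further work. After a truncation, the same estimate shows that a nonzero solution of \eqref{pb1} cannot change sign, which gives uniqueness. The only property of the weight that needs proof is an elementary averaging lemma, and that lemma also provides the compactness required for existence. We use no barrier, maximum principle, Harnack inequality, Krein-Rutman theorem or embedding theorem from the literature.

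The techniques have classical sources. The level set iteration is that of De Giorgi and Stampacchia \cite{st}. Logarithmic test functions go back to Moser \cite{mo}. They were used for noncoercive drift terms by Droniou \cite{dr} and by Boccardo \cite{bo}, who applies Stampacchia's method to $\log(1+|u|)$ to bound solutions of Dirichlet problems. The averaging lemma is a pseudo-Poincar\'e inequality in the sense of \cite{sc}, proved like the Poincar\'e inequality on a convex set. The Fredholm argument is standard; compare \cite{dv}. Our contribution is to combine these ideas in a two-sided form that is global on $\Omega$, so that the degenerate boundary needs no separate treatment.

The remaining sections are arranged as follows:
\begin{itemize}
\item Section \ref{main} fixes the function spaces and states the theorem,
\item Section \ref{prel} contains the averaging lemma and its two consequences,
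\item Section \ref{proof} proves the theorem, and Section \ref{final} comments on it.
\end{itemize}

\section{Functional setting. Statement of the main result}\label{main}

Throughout, $n\geq2$, $\delta>0$, and all functions are real valued. Let
\[
N=n+\delta,\qquad Z=\int_\Omega M\ud\bx,\qquad \mathrm{d}\mu=Z^{-1}M\ud\bx .
\]
Thus $\mu$ is a probability measure on $\Omega$ with the same null sets as Lebesgue measure. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and introduce the Hilbert space
\[
H=\left\{u\in H^1_{\rm loc}(\Omega):\ \|u\|^2+\|\nabla u\|^2<\infty\right\},\qquad
(u,v)_H=\int_\Omega(uv+\nabla u\cdot\nabla v)\ud\mu .
\]
It contains the constants. The solution space of \cite{cp} is $H^1_M=\{Mu:u\in H\}$, and we adopt the notion of solution used there.

\begin{definition}\label{def}
A weak solution of \eqref{pb} is a function $\psi\in H^1_M$ that satisfies \eqref{pb2} and
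\begin{equation}\label{weak}
\int_\Omega\left[M\nabla\left(\frac\psi M\right)-\bk\psi\right]\cdot\nabla\left(\frac\varphi M\right)\ud\bx=0,\qquad\forall\varphi\in H^1_M .
\end{equation}
\end{definition}

In terms of $u=\psi/M\in H$, equation \eqref{weak} reads
\begin{equation}\label{eq}
\int_\Omega(\nabla u-\bk u)\cdot\nabla v\ud\mu=0,\qquad\forall v\in H .
\end{equation}
Two constants, which depend only on $N$, will be used:
\begin{equation}\label{const}
C_0=2^{1+N/2},\qquad C=\frac{6C_0}{1-2^{-1/N}} .
\end{equation}

\begin{theorem}[\textbf{Existence, uniqueness and bounds}]\label{thm}
Let $b>0$, $\delta>0$ and $\bk\in(L^\infty(\Omega))^n$, and let $K>0$ be such that $|\bk|\leq K$ a.e. Then \eqref{pb} has exactly one weak solution $\psi$. This solution is continuous on $\overline\Omega$, and
\begin{equation}\label{bounds}
\frac bZ\,e^{-CK}M(\bx)\leq\psi(\bx)\leq\frac bZ\,e^{CK}M(\bx),\qquad\forall\bx\in\overline\Omega .
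\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{cp} is the case $n=2,3$, $\delta\geq8$, $\bk\in(W^{1,\infty}(\Omega))^n$, with $c_1=be^{-CK}/Z$ and $c_2=be^{CK}/Z$.
\end{remark}

\section{Preliminary results}\label{prel}

\subsection{Standard facts}

We use two facts about weak derivatives, both of a local nature \cite[Sections 7.4 and 7.6]{gt}.

\begin{itemize}
\item \emph{Chain rule.} If $u\in H$ and $G:\mathbb R\to\mathbb R$ is Lipschitz and piecewise $C^1$, then $G(u)\in H$ and $\nabla G(u)=G'(u)\nabla u$ a.e. The right-hand side is taken to be $0$ where $G'(u)$ is undefined.
\item \emph{Density.} If $f\in H^1_{\rm loc}(\Omega)$, the Meyers-Serrin construction (take a locally finite partition of unity and mollify each piece) gives $f_j\in C^\infty(\Omega)$ with $\|f_j-f\|_{H^1(\Omega)}\to0$. Since $M\leq1$, it follows that $C^\infty(\Omega)\cap H$ is dense in $H$.
\end{itemize}

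We also use three textbook results. Hilbert-Schmidt operators are compact. If $T$ is a compact operator on a Hilbert space and $I-T$ is injective, then $I-T$ is onto (Fredholm alternative). A distribution with zero Laplacian is a smooth function (Weyl's lemma).

\subsection{Averaging along segments and compactness}

For $\bx,\by\in\Omega$ and $s\in[0,1]$, write $\bz_s=(1-s)\bx+s\by\in\Omega$. For $0<t\leq1$, define
\[
A_tf(\bx)=\int_\Omega f(\bz_t)\ud\mu(\by).
\]

\begin{lemma}[\textbf{Averaging lemma}]\label{av}
Let $0<t\leq1$.
\begin{itemize}
\item[(a)] $A_tf(\bx)=\int_\Omega p_t(\bx,\bz)f(\bz)\ud\mu(\bz)$, where the kernel satisfies $0\leq p_t\leq t^{-N}$.
\item[(b)] $\|f-A_tf\|\leq C_0\,t\,\|\nabla f\|$ for all $f\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $1-|\cdot|^2$ is concave and positive on $\Omega$. Hence $1-|\bz_t|^2\geq t(1-|\by|^2)$, that is, $M(\by)\leq t^{-\delta}M(\bz_t)$. For fixed $\bx$, change variables from $\by$ to $\bz=\bz_t$. This gives the kernel $p_t(\bx,\bz)=t^{-n}M(\by)/M(\bz)\leq t^{-N}$ for $\bz\in(1-t)\bx+t\Omega$, and $p_t(\bx,\bz)=0$ otherwise.

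(b) For every measurable $g\geq0$ and every $s\in[0,1]$,
\begin{equation}\label{seg}
\iint_{\Omega\times\Omega}g(\bz_s)\ud\mu(\bx)\ud\mu(\by)\leq2^N\int_\Omega g\ud\mu .
\end{equation}
For $s\geq1/2$ this follows from (a), and exchanging $\bx$ and $\by$ gives it for $s\leq1/2$. Now let $f\in C^\infty(\Omega)\cap H$. Since $|\bx-\by|\leq2$, we have $|f(\bx)-f(\bz_t)|^2\leq4t\int_0^t|\nabla f(\bz_s)|^2\ud s$. By Jensen's inequality and \eqref{seg},
\[
\|f-A_tf\|^2\leq\iint_{\Omega\times\Omega}|f(\bx)-f(\bz_t)|^2\ud\mu(\bx)\ud\mu(\by)\leq4t^2\,2^N\|\nabla f\|^2=C_0^2t^2\|\nabla f\|^2 .
\]
By (a), $A_t$ is bounded on $L^2(\mu)$, so the inequality extends to $H$ by density.
\end{proof}

\begin{proposition}\label{comp}
The inclusion $\iota:H\to L^2(\mu)$ is compact.
\end{proposition}

\begin{proof}
By Lemma \ref{av}(a), each $A_t$ is a Hilbert-Schmidt operator on $L^2(\mu)$. By Lemma \ref{av}(b), the compact operators $A_t\iota$ converge to $\iota$ in operator norm as $t\to0$.
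\end{proof}

\subsection{A bound on the oscillation}

\begin{lemma}[\textbf{Oscillation lemma}]\label{osc}
Let $K>0$ and $w\in H$ satisfy
\begin{equation}\label{level}
\int_{\{a<w<a'\}}|\nabla w|^2\ud\mu\leq K^2\mu\{a<w<a'\}\qquad\text{for all real }a<a'.
\end{equation}
Then $w$ is essentially bounded, and $\esssup w-\essinf w\leq CK$.
\end{lemma}

\begin{proof}
Let $\ell_0$ be a median of $w$, so that $\mu\{w>\ell_0\}\leq1/2$ and $\mu\{w<\ell_0\}\leq1/2$. For $j\geq0$, set
\[
t_j=2^{-j/N},\qquad h_j=3C_0Kt_j,\qquad\ell_{j+1}=\ell_j+h_j .
\]
We claim that $\mu\{w>\ell_j\}\leq2^{-j-1}$ for all $j$. This holds for $j=0$. Assume it for some $j$, and let $f=\min\{(w-\ell_j)^+,h_j\}\in H$. By \eqref{level} and Lemma \ref{av}(a), respectively,
\[
\|\nabla f\|^2\leq K^22^{-j-1},\qquad A_{t_j}f\leq t_j^{-N}\int_\Omega f\ud\mu\leq2^j\,h_j\,2^{-j-1}=\frac{h_j}2 .
\]
On $\{w>\ell_{j+1}\}$ we have $f=h_j$, and therefore $f-A_{t_j}f\geq h_j/2$. Lemma \ref{av}(b) now gives
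\[
\frac{h_j^2}4\,\mu\{w>\ell_{j+1}\}\leq\|f-A_{t_j}f\|^2\leq C_0^2t_j^2K^22^{-j-1}=\frac{h_j^2}9\,2^{-j-1}.
\]
As $4/9<1/2$, the claim holds for $j+1$.

By \eqref{const}, the levels $\ell_j$ increase to $\ell_0+CK/2$. Hence $w\leq\ell_0+CK/2$ a.e. The function $-w$ also satisfies \eqref{level} and has median $-\ell_0$, so $w\geq\ell_0-CK/2$ a.e.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\noindent{\bf Step 1} (Sign and bounds).
\emph{Let $u\in H$ be any nonzero solution of \eqref{eq}. Then, after replacing $u$ by $-u$ if necessary,}
\begin{equation}\label{har}
0<\esssup u\leq e^{CK}\essinf u<\infty .
\end{equation}

Choose the sign so that $S=\esssup u\in(0,\infty]$. Fix $\varepsilon>0$ and let
\[
w=\log\max\{u,\varepsilon\}\in H .
\]
Given $a<a'$, put $E=\{a<w<a'\}$ and take in \eqref{eq} the test function
\[
v=-\exp\big(-\min\{\max\{w,a\},a'\}\big)\in H,\qquad\nabla v={\bf 1}_E\,e^{-w}\nabla w .
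\]
Where $u>\varepsilon$, we have $\nabla u-\bk u=e^w(\nabla w-\bk)$. Where $u\leq\varepsilon$, we have $\nabla w=0$ a.e. In both cases
\[
(\nabla u-\bk u)\cdot\nabla v={\bf 1}_E\,(\nabla w-\bk)\cdot\nabla w\qquad\text{a.e.}
\]
So \eqref{eq} and the Cauchy-Schwarz inequality yield
\[
\int_E|\nabla w|^2\ud\mu=\int_E\bk\cdot\nabla w\ud\mu\leq K\mu(E)^{1/2}\left(\int_E|\nabla w|^2\ud\mu\right)^{1/2},
\]
which is \eqref{level}. By Lemma \ref{osc}, $S$ is finite and
\[
\max\{u,\varepsilon\}\geq e^{-CK}S\qquad\text{a.e.}
\]
This holds for every $\varepsilon>0$. Taking $\varepsilon<e^{-CK}S$, we get $u\geq e^{-CK}S$ a.e., and \eqref{har} follows.

\medskip
\noindent{\bf Step 2} (Existence).
By the Riesz representation theorem, the formula
\[
(Tu,v)_H=\int_\Omega(uv+u\,\bk\cdot\nabla v)\ud\mu,\qquad\forall v\in H,
\]
defines a linear operator $T:H\to H$ with $\|Tu\|_H\leq(1+K)\|u\|$. By Proposition \ref{comp}, $T$ is compact. The left-hand side of \eqref{eq} equals $(u-Tu,v)_H$, and it vanishes for $v=1$ whatever $u$ is. The range of $I-T$ is thus orthogonal to the constant $1$, so $I-T$ is not onto. By the Fredholm alternative it is not injective, which means that \eqref{eq} has a nonzero solution $u$.

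By Step 1, we may take $u$ positive and normalize it by $\int_\Omega u\ud\mu=1$. Then $\essinf u\leq1\leq\esssup u$, and \eqref{har} gives $e^{-CK}\leq u\leq e^{CK}$ a.e. Consequently
\[
\psi=\frac bZ\,Mu
\]
is a weak solution of \eqref{pb}, and it satisfies \eqref{bounds} a.e.

\medskip
\noindent{\bf Step 3} (Uniqueness).
If $\psi_1$ and $\psi_2$ are weak solutions, then $u=(\psi_1-\psi_2)/M$ solves \eqref{eq} and $\int_\Omega u\ud\mu=0$. By Step 1, a nonzero solution of \eqref{eq} has a nonzero integral. Hence $\psi_1=\psi_2$.

\medskip
\noindent{\bf Step 4} (Continuity).
Taking $\varphi=M\zeta$ with $\zeta\in C_c^\infty(\Omega)$ in \eqref{weak}, we find that, in the sense of distributions,
\[
\Delta\psi=\nabla\cdot{\bf F},\qquad{\bf F}=\psi\left(\bk+\frac{\nabla M}M\right).
\]
The field ${\bf F}$ is locally bounded in $\Omega$ by Step 2. Let $B$ be a ball with $\overline B\subset\Omega$, let $\Gamma$ be the fundamental solution of $\Delta$, and set $q=\sum_i\partial_i\Gamma*({\bf 1}_BF_i)$. Since $\partial_i\Gamma$ is locally integrable and ${\bf 1}_B{\bf F}$ is bounded with compact support, $q$ is continuous. Moreover $\Delta(\psi-q)=0$ in $B$, so $\psi-q$ is smooth in $B$ by Weyl's lemma.

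Thus $\psi$ has a continuous representative on $\Omega$, for which \eqref{bounds} holds at every point of $\Omega$. Since $M$ vanishes on $\partial\Omega$, setting $\psi=0$ there extends $\psi$ continuously to $\overline\Omega$. \qed

\section{Concluding comments}\label{final}

The exponent in \eqref{bounds} has the right order in $K$. Indeed, for a constant field with $|\bk|=K$, the solution is a multiple of $Me^{\bk\cdot\bx}$, and the oscillation of $\log(\psi/M)$ equals $2K$. For a homogeneous flow, Theorem \ref{thm} shows that $|\log(Z\psi/(bM))|$ grows at most linearly with the Deborah number, uniformly up to full extension of the spring. We have not tried to optimize the dependence of $C$ on $N$, and the method gives no information on the nonzero spectrum of the operator.

The geometry enters only through the convexity and diameter of $\Omega$ and the concavity of $M^{1/\delta}$. The same proof therefore applies on any bounded convex domain, with $M=\rho^\delta$ for a concave function $\rho\in C(\overline\Omega)$ that is positive in $\Omega$ and zero on $\partial\Omega$. One only has to replace $C_0$ by $2^{N/2}\operatorname{diam}\Omega$.

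\end{document}
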